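\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\kp}{\mathcal{K}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\Top}{\mathbf{Top}}

\begin{document}

\title{Trivial fibrations from a map of finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavrilovich and Pimenov proposed to define the trivial fibrations of topological spaces by lifting properties, starting from a single map from a space of five points to a space of three. Is this the usual notion, and is it part of a model structure? We prove the conjecture that among maps of finite CW-complexes one obtains exactly the trivial Serre fibrations, and we determine what one obtains among maps of finite $T_0$ spaces. We then show that in every model structure with these trivial fibrations the sphere $S^2$ is weakly equivalent to a point. A degenerate structure of this kind does exist if there are arbitrarily large weakly compact cardinals.
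\end{abstract}

\maketitle

\section{Introduction}

We regard a finite poset as a topological space whose open sets are the down-sets. Let $\Lambda$ be the poset $a>w<b$, let $M$ be the poset $a>u<x>v<b$, and let $m:M\to\Lambda$ be the map which fixes $a$ and $b$ and sends the other three points to $w$. A map $i:A\to X$ \textit{lifts against} a map $p:E\to B$ if for all $g:A\to E$ and $f:X\to B$ with $pg=fi$ there is a map $h:X\to E$ with $hi=g$ and $ph=f$. Denote by $\cl$ the class of maps in the category $\Top$ of all topological spaces which lift against $m$. Denote by $\cR$ the class of maps against which every member of $\cl$ lifts, usually written $\{M\to\Lambda\}^{lr}$. For instance, $\emptyset\to X$ is in $\cl$ if and only if $X$ is normal. (Normal spaces are not assumed to be $T_1$.) The inclusions $S^{n-1}\subseteq D^n$ are also in $\cl$, so every map in $\cR$ is a trivial Serre fibration.

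These classes were introduced by Gavrilovich and Pimenov \cite{GP}. They showed that $\cR$ recognizes the contractible finite CW-complexes, and that one gets exactly the trivial Serre fibrations if both lifting properties are computed inside a suitable category of well-behaved spaces. They asked whether a model structure on $\Top$ can be built from $m$. The following problems are left open in \cite{Gav}. (a) It is conjectured that a cellular map of finite CW-complexes is in $\cR$ if and only if it is a trivial Serre fibration. (b) For a map of finite spaces, membership in $\cR$ is to be compared with the geometric realization being a trivial Serre fibration. (c) One is asked to find a model structure on $\Top$ whose trivial fibrations are the maps in $\cR$.

We will see that the conjecture in (a) is true, even without cellularity (Corollary \ref{conjecture}). The two conditions in (b) turn out to be independent (Example \ref{independent}), and we characterize the maps of finite $T_0$ spaces which belong to $\cR$ (Theorem \ref{finite}). Our main result concerns (c). In any model structure with trivial fibrations $\cR$, the map $S^2\to *$ is a weak equivalence (Theorem \ref{main}). No such structure can therefore describe the homotopy theory of finite complexes, whatever its weak equivalences are on other spaces (Corollary \ref{groupoid}).

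One step of the proof has a parallel in Barmak's study of a pursuit game on finite spaces \cite{Bar}. Instead of replacing a finite space by its order complex, he works with the actual maps from an interval into it. Continuity at a time mapped to $z$ only asks that nearby times be mapped below $z$, and it asks nothing if $z$ is the maximum. This is how his cop fits infinitely many strategies next to one instant \cite[Section 7]{Bar}. We use the same freedom one dimension higher. A loop which is essential in a circle of four points is pushed below a maximum, where it can be capped with a hemisphere. The axioms of a model category then force the resulting sphere to be trivial.

All these results are theorems of ZFC. It remains to ask whether (c) has any solution at all. We construct a degenerate one (Theorem \ref{exists}), but only assuming that there are arbitrarily large weakly compact cardinals. We have not been able to remove that hypothesis.

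\section{General results}

Like any class defined by a right lifting property, $\cR$ is closed under compositions, pullbacks, products, retracts and limits of inverse towers. The first lemma, the first example and the case of $[0,1]$ in Proposition \ref{tietze} are essentially in \cite{GP}. We include proofs because we need them for arbitrary spaces.

\begin{lemma}\label{criterion}
A map $i:A\to X$ is in $\cl$ if and only if the following holds. Let $F,G\subseteq X$ be disjoint closed sets and let $U_0,V_0\subseteq A$ be disjoint open sets with $i^{-1}(F)\subseteq U_0$ and $i^{-1}(G)\subseteq V_0$. Then there are disjoint open sets $U\supseteq F$ and $V\supseteq G$ in $X$ with $i^{-1}(U)=U_0$ and $i^{-1}(V)=V_0$.
\end{lemma}
\begin{proof}
A map $X\to\Lambda$ is the same as a pair $F,G$ of disjoint closed sets, the preimages of $a$ and $b$. A lift of it to $M$ is the same as a pair of disjoint open sets containing $F$ and $G$, the preimages of $\{a,u\}$ and $\{b,v\}$. The statement is the lifting property written in these terms.
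\end{proof}

\begin{remark}\label{basic}
Let $i:A\to X$ be in $\cl$. Taking $F=G=\emptyset$ we see that disjoint open sets of $A$ are preimages of disjoint open sets of $X$. In particular $A$ has the topology induced by $i$. Taking $G=U_0=V_0=\emptyset$ we see that a closed set which misses $i(A)$ also misses $\overline{i(A)}$.
\end{remark}

\begin{example}\label{metric}
The inclusion of a closed subspace $A$ in a metrizable space $X$ is in $\cl$. With the notation of Lemma \ref{criterion}, each of $F\cup U_0$ and $G\cup V_0$ misses the closure of the other, so they have disjoint open neighborhoods $U'$ and $V'$. Take $U=U'\smallsetminus(A\smallsetminus U_0)$ and $V=V'\smallsetminus(A\smallsetminus V_0)$.
\end{example}

\begin{prop}\label{tietze}
\begin{enumerate}
\item The maps $[0,1]\to *$ and $\R\to *$ are in $\cR$.
\item Let $i:A\to X$ be in $\cl$ and let $F,G\subseteq X$ be disjoint closed sets. Suppose that $i^{-1}(G)=\emptyset$ and that $i^{-1}(F)$ is $\emptyset$ or $A$. Then there is a map $X\to[0,1]$ which is $0$ on $F$ and $1$ on $G$. In particular, closed subspaces of $X$ which miss $i(A)$ are normal.
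\end{enumerate}
\end{prop}
\begin{proof}
Divide $[0,1]$ into $2^n$ equal edges, and let $\Lambda_n$ be the quotient space whose points are the vertices and the open edges. Thus $\Lambda_0=\Lambda$ and $\Lambda_1=M$. The map which undoes the subdivision of one edge is a pullback of $m$, along the map which sends that edge to $w$, everything on its left to $a$ and everything on its right to $b$. Hence each $\Lambda_{n+1}\to\Lambda_n$ is in $\cR$, and so is the projection $\Lambda_\infty\to\Lambda$ from the inverse limit.

A point of $\Lambda_\infty$ is a decreasing sequence $(c_n)$ of cells. Let $r((c_n))$ be the unique point of $\bigcap\overline{c_n}$. If $c'_n\le c_n$ for a given $n$, then the values of $r$ on the two sequences differ by at most $2^{1-n}$. So $r:\Lambda_\infty\to[0,1]$ is continuous. It is a retraction of the map $[0,1]\to\Lambda_\infty$ given by the quotient maps.

In (2), the pair $F,G$ defines a map $X\to\Lambda$ which is constant on $A$. It lifts to a constant map $A\to\Lambda_\infty$, and therefore to a map $X\to\Lambda_\infty$. The composition with $r$ is the required function.

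For (1) we first check that $\Lambda\to *$ is in $\cR$. Let $i:A\to X$ be in $\cl$ and let $F_0,G_0\subseteq A$ be disjoint closed sets. By Remark \ref{basic}, the sets $\overline{i(F_0)}$ and $\overline{i(G_0)}$ have preimages $F_0$ and $G_0$. Their intersection is a closed subset of $\overline{i(A)}$ which misses $i(A)$, so it is empty. This is the required extension. It follows that $\Lambda_\infty\to *$ and its retract $[0,1]\to *$ are in $\cR$.

Finally, extend a map $A\to(0,1)$ to a map $k:X\to[0,1]$. By Remark \ref{basic} and (2) there is $h:X\to[0,1]$ which is $0$ on $\overline{i(A)}$ and $1$ on $k^{-1}(\{0,1\})$. Then $(1-h)k+h/2$ is an extension with values in $(0,1)$.
\end{proof}

By an ANR we mean a metrizable absolute neighborhood retract. The next proof exhibits a fibration as a retract of a projection, a familiar device in the theory of soft maps \cite{Shc}. It uses two classical facts. The inclusion of a closed ANR in an ANR has the homotopy extension property \cite[Chapter IV]{Hu}. Closed inclusions with that property lift against every Hurewicz fibration which is a homotopy equivalence \cite{Str}.

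\begin{theorem}\label{anr}
Let $p:E\to B$ be a map of ANRs, with $E$ separable and completely metrizable. Then $p\in\cR$ if and only if $p$ is a Hurewicz fibration and a homotopy equivalence.
\end{theorem}
\begin{proof}
Suppose $p\in\cR$. We use Example \ref{metric} three times. The space $Z=E\times_BB^{[0,1]}$ is metrizable, and lifting $Z\times\{0\}\subseteq Z\times[0,1]$ against $p$ gives a path lifting function. So $p$ is a Hurewicz fibration. Lifting $\emptyset\subseteq B$ gives a section $s$. Lifting $E\times\{0,1\}\subseteq E\times[0,1]$ gives a homotopy from $sp$ to the identity.

Conversely, choose a closed embedding $j:E\to\R^{\omega}$. Then $(p,j):E\to B\times\R^\omega$ is a closed embedding of ANRs, so it lifts against $p$. We obtain $r:B\times\R^\omega\to E$ such that $r(p,j)$ is the identity and $pr$ is the projection onto $B$. Thus $p$ is a retract of this projection. The projection is a pullback of a product of copies of $\R\to *$, so it is in $\cR$ by Proposition \ref{tietze}.
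\end{proof}

\begin{coro}\label{conjecture}
A map between finite CW-complexes is in $\cR$ if and only if it is a trivial Serre fibration.
\end{coro}
\begin{proof}
Finite CW-complexes are compact finite-dimensional ANRs, and by a theorem of Ungar \cite{Ung} a Serre fibration between such spaces is a Hurewicz fibration. A weak homotopy equivalence between CW-complexes is a homotopy equivalence. Now apply Theorem \ref{anr}.
\end{proof}

Some restriction on the size of the spaces is necessary. The following argument goes back to Hanner \cite{Han}.

\begin{example}
Bing \cite[Example G]{Bin} constructed a normal space $X$ with a closed discrete subspace $D$ whose points do not have pairwise disjoint neighborhoods. The inclusion $D\subseteq X$ is in $\cl$ by the argument of Example \ref{metric}, because $F\cup U_0$ and $G\cup V_0$ are now disjoint closed sets. The cone $T$ on $D$ is a contractible CW-complex. An extension $X\to T$ of the inclusion $D\subseteq T$ would give pairwise disjoint neighborhoods of the points of $D$. Hence $T\to *$ is not in $\cR$.
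\end{example}

\section{The classification for finite spaces}

Let $X$ be a finite $T_0$ space, that is, a finite poset. The smallest open set containing $z\in X$ is $U_z=\{y\mid y\le z\}$. We denote the order complex by $\kp(X)$. It is weakly homotopy equivalent to $X$ \cite{Mcc}. Two points are \textit{compatible} if they have a common lower bound. For subsets $Q$ and $P$ we write $Q\le P$ when every element of $Q$ is less than or equal to every element of $P$.

\begin{lemma}\label{cofinal}
Let $A$ be a subspace of a finite $T_0$ space $X$ which contains all the maximal points. Suppose that points of $A$ which are compatible in $X$ are compatible in $A$. Then the inclusion $A\subseteq X$ is in $\cl$.
\end{lemma}
\begin{proof}
With the notation of Lemma \ref{criterion}, let $U$ and $V$ be the down-sets of $X$ generated by $U_0$ and $V_0$. Their intersections with $A$ are $U_0$ and $V_0$. They are disjoint by the hypothesis on compatibility. Each point of $F$ is below a maximal point, which lies in $F\cap A\subseteq U_0$. So $F\subseteq U$, and likewise $G\subseteq V$.
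\end{proof}

These inclusions are not seen when only Hausdorff spaces are used as tests. Together with the inclusions $S^{n-1}\subseteq D^n$ they account for all the obstructions.

\begin{theorem}\label{finite}
A map $p:E\to B$ of finite $T_0$ spaces is in $\cR$ if and only if it satisfies both of the following conditions.
\begin{enumerate}
\item Let $P\subseteq E$ be a non-empty set of pairwise compatible points, let $Q\subseteq E$ be a possibly empty set with $Q\le P$, and let $\beta\in B$ satisfy $p(Q)\le\beta\le p(P)$. Then there is $e\in p^{-1}(\beta)$ with $Q\le e\le P$.
\item Every fiber of $p$ is non-empty and weakly contractible.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $p\in\cR$. Condition (2) follows by lifting the inclusions $S^{n-1}\subseteq D^n$, $n\ge 0$. In (1), a point of $P\cap Q$ would serve as $e$, so assume $P\cap Q=\emptyset$. Form a poset $X=E\cup\{z\}$ by adding a point with $Q<z<P$, and extend $p$ to $X$ by sending $z$ to $\beta$. The inclusion $E\subseteq X$ is in $\cl$ by Lemma \ref{cofinal}. So there is a retraction $X\to E$ over $B$, and we take $e$ to be the image of $z$.

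Conversely, assume (1) and (2). Let $i:A\to X$ be in $\cl$, and let $g:A\to E$ and $f:X\to B$ satisfy $pg=fi$. A \textit{chart} is a family $(W_e)_{e\in E}$ of open subsets of $X$ such that
\begin{itemize}
\item $W_e\subseteq f^{-1}(U_{p(e)})$ and $i^{-1}(W_e)=g^{-1}(U_e)$ for every $e$,
\item $W_e\cap W_{e'}=\emptyset$ whenever $e$ and $e'$ are not compatible.
\end{itemize}
Its \textit{domain} is $O=\bigcup W_e$. The domain contains $i(A)$, and therefore $\overline{i(A)}$ by Remark \ref{basic}.

Charts exist. Indeed, by Remark \ref{basic} each $g^{-1}(U_e)$ is the preimage of an open set of $X$, and for each incompatible pair $e,e'$ we can choose two such sets which are disjoint. Let $W_e$ be the intersection of $f^{-1}(U_{p(e)})$ with the finitely many sets chosen for $e$.

A chart determines a lift $\widehat g:O\to E$ of $f$, as follows. For $y\in O$ the set $P(y)=\{e\mid y\in W_e\}$ is non-empty, its points are pairwise compatible, and $f(y)\le p(P(y))$. Let $Q(y)$ be the set of lower bounds of $P(y)$ in $p^{-1}(f(y))$. Condition (1), applied to $P(y)$, $Q(y)$ and $f(y)$, says that $Q(y)$ has a maximum. We call it $\widehat g(y)$. If $y=i(s)$, then $g(s)$ is the minimum of $P(y)$, so $\widehat gi=g$. For $y'$ in a neighborhood of $y$ we have $P(y')\supseteq P(y)$ and $f(y')\le f(y)$. Condition (1), applied to $P(y)$, $\{\widehat g(y')\}$ and $f(y)$, then gives a point of $Q(y)$ above $\widehat g(y')$. Thus $\widehat g(y')\le\widehat g(y)$, and $\widehat g$ is continuous.

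It remains to find a chart with domain $X$. List the points of $B$ as $\beta_1,\ldots,\beta_n$ in such a way that each initial segment is closed, and put
\[ S_k=\overline{i(A)}\cup f^{-1}(\{\beta_1,\ldots,\beta_k\}). \]
Every domain contains $S_0$. Suppose we have a chart whose domain $O$ contains $S_k$, with lift $\widehat g$. We construct one whose domain contains $S_{k+1}$. Write $\beta=\beta_{k+1}$ and $E_\beta=p^{-1}(\beta)$.

Let $K$ be the simplicial complex whose simplices are the non-empty subsets of $E_\beta$ with a lower bound in $E_\beta$. It is the nerve of the cover of $\kp(E_\beta)$ by the subcomplexes $\kp(U_e\cap E_\beta)$, $e\in E_\beta$. By (1), a non-empty intersection of sets $U_e\cap E_\beta$ has a maximum, so the corresponding intersection of subcomplexes is a cone. By the nerve theorem \cite[Theorem 10.6]{Bjo}, $K$ is homotopy equivalent to $\kp(E_\beta)$. Hence $K$ is contractible by (2), and so it is a retract of a cube.

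By Proposition \ref{tietze} there is $h:X\to[0,1]$ which is $0$ on $S_k$ and $1$ outside $O$, and the closed subspace $N=h^{-1}([\frac13,1])$ is normal. The closed set $N_0=S_{k+1}\cap h^{-1}([\frac13,\frac12])$ lies in $O\cap f^{-1}(\beta)$. It is therefore covered by the open sets $\widehat g^{-1}(U_e)$, $e\in E_\beta$. A partition of unity subordinate to this cover defines a map $N_0\to K$. By the Tietze theorem it extends to a map $\psi:N\to K$, with barycentric coordinates $\psi_e$. Note that if $y\in N_0$ and $\psi_e(y)>0$, then $\widehat g(y)\le e$.

For $e\in E_\beta$ let $V_e$ be the set of points $y$ such that $h(y)>\frac13$, $f(y)\le\beta$, $\psi_e(y)>0$, and either $h(y)>\frac12$ or $y\in\widehat g^{-1}(U_e)$. This set is open. For $e\notin E_\beta$ let $V_e=\emptyset$. Define
\[ W'_e=\big(\widehat g^{-1}(U_e)\cap h^{-1}([0,\tfrac12))\big)\cup V_e. \]
The first requirement for a chart holds because $p\widehat g=f$, $\widehat gi=g$ and $hi=0$. Suppose $y\in W'_e\cap W'_{e'}$. If $h(y)<\frac12$, then $\widehat g(y)$ is a lower bound of $e$ and $e'$. Otherwise $y\in V_e\cap V_{e'}$, and $\{e,e'\}$ is a simplex of $K$. In both cases $e$ and $e'$ are compatible, so $(W'_e)$ is a chart.

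Let $y\in S_{k+1}$. If $h(y)<\frac12$, then $y\in O$ and $y\in W'_{\widehat g(y)}$. If $h(y)\ge\frac12$, then $f(y)=\beta$, and we choose $e$ with $\psi_e(y)>0$. Either $h(y)>\frac12$, or $y\in N_0$ and $\widehat g(y)\le e$. So $y\in V_e$. This completes the induction, and $S_n=X$.
\end{proof}

\begin{example}\label{independent}
Let $Y$ be the poset with two maximal points $a,b$, two incomparable points $w,w'$ below both of them, and a minimum. The complex $\kp(Y)$ is a cone, so $\kp(Y)\to *$ is a trivial Serre fibration. However $Y\to *$ is not in $\cR$, since (1) fails for $Q=\{w,w'\}$ and $P=\{a,b\}$.

In the other direction, $m$ is in $\cR$ while the simplicial map $\kp(m)$ is not a Serre fibration. It collapses the two middle edges of a path of four edges, and the straight path from $w$ to $b$ has no lift which starts at $u$.
\end{example}

The expected statement can be recovered after a subdivision. For a finite simplicial complex $K$ let $\x(K)^{op}$ be the set of its simplices ordered by reverse inclusion. This is the space of rooms of the art gallery $K$ in \cite[Section 3]{Bar}. Recall that $K$ is a \textit{flag} complex if every set of pairwise adjacent vertices is a simplex.

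\begin{coro}
The map $\x(K)^{op}\to *$ is in $\cR$ if and only if $K$ is a contractible flag complex. In particular, a finite $T_0$ space $Y$ is weakly contractible if and only if $\x(\kp(Y))^{op}\to *$ is in $\cR$.
\end{coro}
\begin{proof}
The order complex of $\x(K)^{op}$ is the barycentric subdivision of $K$, so (2) says that $K$ is contractible. Condition (1), for $P$ a set of vertices and $Q=\emptyset$, says that $K$ is flag. If $K$ is flag, (1) holds in general, with $e$ the union of the simplices in $P$. Finally, order complexes are flag.
\end{proof}

\section{The hidden hemisphere}

Model structures are understood in the sense of Quillen, and factorizations need not be functorial. If the trivial fibrations of a model structure on $\Top$ are the maps in $\cR$, then its cofibrations are the maps which lift against all of $\cR$. These are exactly the maps in $\cl$.

\begin{lemma}\label{homotopy}
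In a model structure on $\Top$ with trivial fibrations $\cR$, every homotopy equivalence is a weak equivalence.
\end{lemma}
\begin{proof}
For every space $Z$ the projection $Z\times[0,1]\to Z$ is in $\cR$ by Proposition \ref{tietze}. So its two end sections become equal in the homotopy category of the model structure. It follows that homotopic maps become equal, and that homotopy equivalences become isomorphisms. A map which becomes an isomorphism is a weak equivalence \cite[Theorem 1.2.10]{Hov}.
\end{proof}

\begin{example}\label{circle}
Let $C=\Lambda\cup\{w'\}$, where $w'$ is a second minimal point below $a$ and $b$. This is the circle of four points. Define $\mu:S^1\to C$ by sending $(1,0)$ to $a$, $(-1,0)$ to $b$, the open upper semicircle to $w$ and the open lower semicircle to $w'$. This map is a weak homotopy equivalence.

The inclusion $\Lambda\subseteq C$ is in $\cl$ by Lemma \ref{cofinal}, since $w$ is the minimum of $\Lambda$. The quotient $C/\Lambda$ has two points, $w'$ and a maximum $*$. A function with values in $C/\Lambda$ is continuous as soon as the preimage of $*$ is closed. Thus the loop $S^1\to C\to C/\Lambda$ extends to a map $\zeta:D^2\to C/\Lambda$, which sends the whole interior of the disk to $w'$. So adding $w'$ to $\Lambda$ is a cofibration which creates a loop, while its cofiber is contractible.
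\end{example}

\begin{theorem}\label{main}
In every model structure on $\Top$ whose trivial fibrations are the maps in $\cR$, the map $S^2\to *$ is a weak equivalence.
\end{theorem}
\begin{proof}
Let $T=(C\times[0,1])/(C\times\{1\})$ be the cone on $C$. Factor the inclusion of the base $C\times\{0\}$ as a cofibration $j:C\to Y$ followed by a trivial fibration $q:Y\to T$. The spaces $\Lambda$ and $T$ are contractible, so by Lemma \ref{homotopy} both $\Lambda\to *$ and $Y\to *$ are weak equivalences. The composition $\Lambda\to C\to Y$ is a cofibration by Example \ref{circle}, and hence a trivial cofibration. Its pushout $*\to Y/\Lambda$ is then a trivial cofibration too. Thus $Y/\Lambda$ is a terminal object of the homotopy category.

We will construct maps $\sigma:S^2\to Y/\Lambda$ and $\rho:Y/\Lambda\to S^2$ whose composition is a homotopy equivalence. By Lemma \ref{homotopy}, $S^2$ is then a retract of a terminal object in the homotopy category. So it is terminal itself, and the theorem follows.

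Write the source of $\sigma$ as a union of two disks $D_+$ and $D_-$ with common boundary $S^1$. Identify $D_+$ with $(S^1\times[0,1])/(S^1\times\{1\})$. The map $\mu\times 1$ induces a map $D_+\to T$. Since $S^1\subseteq D_+$ is in $\cl$, it lifts to a map $\delta:D_+\to Y$ which is equal to $j\mu$ on $S^1$. On $D_+$ we define $\sigma$ as $\delta$ followed by the quotient map. On $D_-$ we define it as $\zeta$ followed by the map $C/\Lambda\to Y/\Lambda$ induced by $j$. The two definitions agree on $S^1$.

To define $\rho$, let $t:Y\to[0,1]$ be the second coordinate of $q$, and let $N=t^{-1}([\frac13,\frac23])$. This is a closed set which misses $j(C)$. Let $c:N\to C$ be the first coordinate of $q$. The sets $c^{-1}(a)$ and $c^{-1}(b)$ are disjoint and closed in $Y$. By Proposition \ref{tietze}, applied to $j$, there is a map $h:Y\to[0,1]$ which is $0$ on the first and $1$ on the second. For $y\in N$ let $\theta(y)\in S^1$ be the point with first coordinate $1-2h(y)$ which lies
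\begin{itemize}
\item in the closed upper semicircle if $c(y)\in\{w,a,b\}$,
\item in the closed lower semicircle if $c(y)\in\{w',a,b\}$.
\end{itemize}
These two cases describe closed subsets which cover $N$. On their intersection $h$ is $0$ or $1$, so the definitions agree there. Hence $\theta:N\to S^1$ is continuous.

Regard the target sphere as the quotient of $S^1\times[\frac13,\frac23]$ obtained by collapsing each of the two ends to a pole. Send $y\in N$ to the class of $(\theta(y),t(y))$, the points with $t\le\frac13$ to the lower pole, and the points with $t\ge\frac23$ to the upper pole. This defines a map $Y\to S^2$, continuous by pasting on three closed sets. It is constant on $j(C)$, so it induces $\rho:Y/\Lambda\to S^2$.

The composition $\rho\sigma$ sends $D_-$ and the points of $D_+$ of height at most $\frac13$ to the lower pole, and those of height at least $\frac23$ to the upper pole. It sends a point $(z,s)$ with $\frac13\le s\le\frac23$ to the class of $(\theta\delta(z,s),s)$. Now $c\delta(z,s)=\mu(z)$. So $\theta\delta(z,s)=z$ when $z=(\pm1,0)$, and otherwise $\theta\delta(z,s)$ lies in the closed semicircle which contains $z$. In no case is it equal to $-z$. Moving $\theta\delta(z,s)$ to $z$ along the shortest arc gives a homotopy from $\rho\sigma$ to the map which only collapses the two polar caps. That map is a homotopy equivalence.
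\end{proof}

\begin{coro}\label{groupoid}
In a model structure on $\Top$ with trivial fibrations $\cR$, every map of CW-complexes which induces an equivalence of fundamental groupoids is a weak equivalence. In particular, there is no such structure in which the weak equivalences between finite CW-complexes are the homotopy equivalences.
\end{coro}
\begin{proof}
If $S^n\to *$ is a weak equivalence, then $S^n\subseteq D^{n+1}$ is a trivial cofibration. So is its pushout $D^{n+1}\subseteq S^{n+1}$, and then $S^{n+1}\to *$ is a weak equivalence. By Theorem \ref{main} and induction, $S^n\subseteq D^{n+1}$ is a trivial cofibration for every $n\ge2$.

Given a CW-complex $K$, attach cells of dimension at least $3$ to obtain a complex $PK$ with trivial homotopy groups in degrees at least $2$. The inclusion $K\subseteq PK$ is a trivial cofibration. A map $f:K\to K'$ extends to a map $PK\to PK'$. If $f$ induces an equivalence of fundamental groupoids, this extension is a homotopy equivalence by Whitehead's theorem. By Lemma \ref{homotopy} and the two-out-of-three axiom, $f$ is a weak equivalence.
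\end{proof}

\section{A degenerate model structure and two open questions}

Theorem \ref{main} does not exclude model structures which forget most of the homotopy type of a space. Let $\cw$ be the class of maps $f:X\to Y$ for which $f^{-1}$ is a bijection from the clopen subsets of $Y$ to those of $X$.

\begin{lemma}\label{open}
Every map in $\cR$ is open and belongs to $\cw$.
\end{lemma}
\begin{proof}
Let $p:E\to B$ be in $\cR$, let $e\in E$ and let $\beta=p(e)$. Let $B'$ be the set $B$ with the topology in which $\beta$ keeps its neighborhoods and all the other points are isolated. The inclusion $\{\beta\}\subseteq B'$ is in $\cl$. Indeed, in Lemma \ref{criterion} we may assume by symmetry that $V_0=\emptyset$. Then $\beta\notin G$, so $G$ is clopen, and we take $V=G$. We take $U=B'\smallsetminus G$ if $U_0=\{\beta\}$, and $U=F$ if $U_0=\emptyset$. Hence the identity $B'\to B$ lifts to a map $s:B'\to E$ with $s(\beta)=e$. If $O$ is a neighborhood of $e$, then $p(O)\supseteq s^{-1}(O)$ is a neighborhood of $\beta$. So $p$ is open.

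Since $p$ is a trivial Serre fibration, its fibers are non-empty and path-connected. A clopen subset of $E$ is therefore a union of fibers. Its image and the image of its complement are complementary open sets. It follows that $p\in\cw$.
\end{proof}

The difficulty lies in the factorizations. The class $\cl$ is defined by lifting against one map, so the natural construction is an inverse tower, dual to the small object argument. New closed sets appear at each limit stage, and there is no evident reason for the process to stop. In the appendix we show that it stops at a weakly compact cardinal. Large cardinals were used to overcome a different size problem in homotopy theory in \cite{CSS}.

\begin{theorem}\label{exists}
Assume that there are arbitrarily large weakly compact cardinals. Then there is a model structure on $\Top$ with cofibrations $\cl$, trivial fibrations $\cR$ and weak equivalences $\cw$.
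\end{theorem}
\begin{proof}
Let $\cj$ consist of $m$, the map $S^0\to *$ and an inclusion $*\to S^0$. A map lifts against $S^0\to *$ if and only if it is surjective on clopen sets. It lifts against $*\to S^0$ if and only if the only clopen set with empty preimage is the empty set, that is, if and only if it is injective on clopen sets. So the maps which lift against $\cj$ are those in $\cl\cap\cw$. Define the fibrations as the maps against which all of $\cl\cap\cw$ lifts.

The class $\cw$ satisfies the two-out-of-three axiom, and the three classes are closed under retracts. By Theorem \ref{factor}, every map is a map in $\cl$ followed by a map in $\cR$, and also a map in $\cl\cap\cw$ followed by a fibration. It only remains to check that the fibrations in $\cw$ are the maps in $\cR$. A map in $\cR$ is a fibration, and it is in $\cw$ by Lemma \ref{open}. Conversely, let $p$ be a fibration in $\cw$, and write $p=qi$ with $i\in\cl$ and $q\in\cR$. Then $i\in\cl\cap\cw$, so $i$ lifts against $p$. This makes $p$ a retract of $q$, and hence $p\in\cR$.
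\end{proof}

In this structure $S^0$ is not weakly equivalent to a point, while $S^1$ is. We do not know whether there is a model structure with trivial fibrations $\cR$ in which $S^1$ is not weakly equivalent to a point. By Corollary \ref{groupoid}, the fundamental groupoid is the most that such a structure could retain of a CW-complex. We also do not know whether the factorization into a map in $\cl$ and a map in $\cR$ can be proved in ZFC.

\section*{Appendix}

An uncountable cardinal $\kappa$ is weakly compact if and only if it is strongly inaccessible and has the \textit{tree property}: every tree of height $\kappa$ whose levels have fewer than $\kappa$ elements has a branch of length $\kappa$ \cite[Chapter 9]{Jec}. The use of this property as a substitute for compactness in long inverse limits is classical.

\begin{theorem}\label{factor}
Let $\cj$ be either $\{m\}$ or $\{m,\ S^0\to *,\ *\to S^0\}$. Let $f:A\to B$ be a map, and suppose there is a weakly compact cardinal $\kappa>|A|,|B|$. Then $f=qi$, where $i$ lifts against $\cj$, and every map which lifts against $\cj$ lifts against $q$.
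\end{theorem}
\begin{proof}
We define an inverse tower $(X_\alpha)_{\alpha\le\kappa}$ with compatible maps $i_\alpha:A\to X_\alpha$, starting with $X_0=B$ and $i_0=f$. Given $i_\alpha$, consider all the commutative squares from $i_\alpha$ to a member $E_s\to B_s$ of $\cj$. Let $X_{\alpha+1}$ be the pullback of $\prod_sE_s\to\prod_sB_s$ along the map $X_\alpha\to\prod_sB_s$ given by these squares, and let $i_{\alpha+1}$ be the induced map. Thus each of these lifting problems acquires a solution defined on $X_{\alpha+1}$. At limit ordinals we take the inverse limit. Since $\kappa$ is inaccessible, $|X_\alpha|<\kappa$ for $\alpha<\kappa$.

Put $X=X_\kappa$ and $i=i_\kappa$, let $\pi_\alpha:X\to X_\alpha$ be the projections, and let $q=\pi_0$. The map $q$ is built from members of $\cj$ by products, pullbacks and a limit of a tower, so it has the stated property. We must prove that $i$ lifts against $\cj$.

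Let $F,G\subseteq X$ be disjoint closed sets. Denote by $F_\alpha$ and $G_\alpha$ the closures of $\pi_\alpha(F)$ and $\pi_\alpha(G)$. The bonding maps send $F_{\alpha'}$ into $F_\alpha$ for $\alpha\le\alpha'$. A point $y\in X$ is in $F$ if and only if $\pi_\alpha(y)\in F_\alpha$ for every $\alpha<\kappa$. The same holds for $G$. The sets $F_\alpha\cap G_\alpha$ are then the levels of a tree, and a branch of length $\kappa$ would be a point of $F\cap G$. By the tree property, $F_\alpha\cap G_\alpha=\emptyset$ for all large $\alpha<\kappa$. The sets $i_\alpha^{-1}(F_\alpha)$ decrease and have intersection $i^{-1}(F)$. Since $\kappa$ is regular and $|A|<\kappa$, they are eventually equal to $i^{-1}(F)$, and similarly for $G$. So there is $\alpha<\kappa$ such that
\[ F_\alpha\cap G_\alpha=\emptyset,\qquad i_\alpha^{-1}(F_\alpha)=i^{-1}(F),\qquad i_\alpha^{-1}(G_\alpha)=i^{-1}(G). \tag{$*$} \]

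Suppose $U_0,V_0\subseteq A$ are as in Lemma \ref{criterion}. By $(*)$, the sets $F_\alpha,G_\alpha,U_0,V_0$ define a square from $i_\alpha$ to $m$. Its solution gives two disjoint open subsets of $X_{\alpha+1}$. Their preimages in $X$ contain $F$ and $G$, and their preimages in $A$ are $U_0$ and $V_0$. Thus $i$ lifts against $m$.

Assume now that $\cj$ has three members. Every map $A\to S^0$ extends to $X_1$, and hence to $X$, so $i$ lifts against $S^0\to *$. Let $F\subseteq X$ be a clopen set which misses $i(A)$. Let $G$ be its complement and choose $\alpha$ as in $(*)$. If $y\in X_\alpha$ is not in the image of $\pi_\alpha$, then by the tree property there is a level below $\kappa$ with no point over $y$. Since $|X_\alpha|<\kappa$, there is $\alpha'$ with $\alpha\le\alpha'<\kappa$ such that the image of $X_{\alpha'}$ in $X_\alpha$ is $\pi_\alpha(X)$. This image is contained in $F_\alpha\cup G_\alpha$. So the preimage of $F_\alpha$ in $X_{\alpha'}$ is a clopen set, and it misses $i_{\alpha'}(A)$. It defines a square from $i_{\alpha'}$ to $*\to S^0$, and therefore its preimage in $X_{\alpha'+1}$ is empty. Hence $F=\emptyset$, and $i$ lifts against $*\to S^0$.
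\end{proof}

\end{document}
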